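\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\fsl}{\mathfrak{sl}}

\title{Cuspidal Weyl sums over the shapes of quartic fields}
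\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We test the shape of an $S_4$ quartic field and the shape of its cubic resolvent against a pair of cusp forms. The smoothed Weyl sum over fields of discriminant about $X$ is shown to be $O(X^{4/5-\delta})$ with an absolute $\delta>0$. The previous exponent, due to Hough, is $23/24$.
\end{abstract}
\maketitle

\section{Introduction}
An order $\cO$ in an \'etale $\bQ$-algebra of degree $n$ is a lattice in the Euclidean space $\cO\otimes\bR\cong\bR^{r_1}\times\bC^{r_2}$. Its projection orthogonal to $1$, taken up to similarity, is its \emph{shape}
\[
\Lambda_n(\cO)\in\sS_{n-1}=\GL_{n-1}(\zed)\backslash\GL_{n-1}(\bR)/\mathrm{GO}_{n-1}(\bR).
\]
A quartic field $K$ has two shapes, that of its ring of integers $\cO_K$ and that of the unique cubic resolvent ring $C_K$ of $\cO_K$. Bhargava \cite{B05} proved that the number of $S_4$ quartic fields of a given signature with $|\Disc(K)|\le X$ grows linearly in $X$, and Bhargava and Harron \cite{BH16} proved that the shapes $\Lambda_4(\cO_K)$ equidistribute. Hough \cite{H17} bounded the joint cuspidal Weyl sums of the two shapes by $X^{23/24+\epsilon}$. We prove the following estimate for the same sums.

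\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $\phi_3,\phi_2$ be Maass cusp forms on $\sS_3,\sS_2$, let $\psi\in C_c^\infty(\bR^+)$, and let $j\in\{0,1,2\}$. Then
\begin{equation}\label{weyl}
\sum_{K}\psi\left(\frac{|\Disc(K)|}{X}\right)\phi_3(\Lambda_4(\cO_K))\,\phi_2(\Lambda_3(C_K))\ll_{\phi_3,\phi_2,\psi}X^{\frac45-\delta},
\end{equation}
where $K$ runs over isomorphism classes of $S_4$ quartic fields with $r_2=j$.
\end{theorem}

The bound $X^{4/5+\epsilon}$ is obtained by Fourier analysis and the geometry of numbers. The further saving $\delta$ comes from homogeneous dynamics. We have not computed it, and the method would give a very small value. One expects square root cancellation in \eqref{weyl}, and we do not reach this. Nor do we treat the Eisenstein spectrum.

\subsection{History and discussion of method}
The zeta functions of Sato and Shintani \cite{SS74} count rings, and a sieve for maximality is needed to pass to fields. For cubic fields this was done by Taniguchi and Thorne \cite{TT13}, and with an automorphic twist by Hough \cite{H19}. The quartic zeta function was studied by Yukie \cite{Y93}. We start from its twisted orbital integral, introduced in \cite{H17}. There the Fourier transform of the maximality condition is bounded trivially. Hough later evaluated it exactly \cite{H20}; we need only rough bounds, which we prove directly.

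The closest work on the untwisted problem is that of Shankar and Tsimerman \cite{ST25}, who obtain the smoothed count of quartic fields, with secondary terms, up to $O(X^{13/16+\epsilon})$. Building on the switching argument of Bhargava, Shankar and Tsimerman \cite{BST13}, they split non-maximality at $p$ into an index $p$ part and a remainder of density $p^{-4}$. We use their splitting. The index $p$ part at the primes dividing $q$ is a sum over about $q^3$ lattices of index $q^5$. Its contribution is at most about $X/q^2$, and we show that after Poisson summation the main part is at most about $q^3$ on average. The two bounds meet at $q=X^{1/5}$, which accounts for the exponent $4/5$. Some singular frequencies are too numerous to be estimated in absolute value, and cuspidality is used to remove them.

When $q$ is near $X^{1/5}$, each lattice has about one point in the region of summation, and so does its dual. Here Poisson summation gains nothing. However, the lattices lie on one closed orbit of $\SL_3(\bR)\times\SL_2(\bR)$ in the space of $12$-dimensional lattices. The theorem of Einsiedler, Margulis and Venkatesh \cite{EMV09} shows that this orbit equidistributes with a power saving, independently of the argument of the cusp form. As in the work of Eskin, Margulis and Mozes \cite{EMM98} on the Oppenheim conjecture, the counting function is unbounded, so lattices with a short vector need a separate argument. Ours is arithmetic and uses the average over $q$.

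\subsection*{Notation}
Put $T=X^{1/12}$. We write $A\lesssim B$ if $A\ll_\epsilon X^\epsilon B$ for all $\epsilon>0$, and call a quantity \emph{negligible} if it is $O(X^{-A})$ for all $A$. The value of $\epsilon$ may change from line to line. The letters $q,r$ denote coprime square-free integers of size $X^{O(1)}$, and $q\sim Q$ means $Q\le q<2Q$. We often use
\begin{equation}\label{gcd}
\sum_{q\sim Q}(q,n)\lesssim Q\qquad(0<|n|\le X^{O(1)}).
\end{equation}
A lattice $\Lambda$ has covolume $|\Lambda|$ and successive minima $\lambda_i(\Lambda)$. It has $\asymp\prod_i\max(1,N/\lambda_i)$ points of length at most $N$. The space of unimodular lattices in $\bR^n$, with its probability Haar measure, is $\sX_n$.

\section{The space of pairs of ternary quadratic forms}
Let $V$ be the space of pairs $x=(A,B)$ of ternary quadratic forms, with coefficients $a_{ik},b_{ik}$, $i\le k$. We view $x$ as a quadratic map $u\mapsto(A(u),B(u))$, and put $x_t=t_1A+t_2B$. The group $\GL_3\times\GL_2$ acts by $(gx)(u)=g_2^{-t}x(g_3^{-1}u)$. The discriminant $D(x)$ of the binary cubic form $4\det x_t$ has degree $12$, and $D(gx)=(\det g_3)^{-8}(\det g_2)^{-6}D(x)$.

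By Bhargava \cite{B04}, the $\GL_3(\zed)\times\GL_2(\zed)$-orbits on $V_\zed$ correspond to pairs $(\cO,C)$ of a quartic ring and a cubic resolvent. Both rings have discriminant $D(x)$, and $x$ is the resolvent map $\cO/\zed\to C/\zed$. Wood \cite{W11} extends this to any base, compatibly with base change. Let $m(x)$ be the greatest common divisor of the $2\times2$ minors of the $2\times6$ coefficient matrix of $x$. Every quartic ring has a resolvent, which is unique if $m(x)=1$. This is the case for maximal rings.

Put $H=\SL_3(\bR)\times\SL_2(\bR)$ and $\Gamma=\SL_3(\zed)\times\SL_2(\zed)$. We use the convergence of the Shintani zeta function (see \cite{Y93} and \cite[\S2]{ST25}):
\begin{equation}\label{conv}
\sum_{x\in\Gamma\backslash V_\zed,\ D(x)\ne0}|D(x)|^{-s}<\infty\qquad(s>1).
\end{equation}

\subsection{The dual space}
Let $\Sym\Lambda$ denote the symmetric tensors in $\Lambda\otimes\Lambda$, so that $\Sym\zed^3$ consists of the integral symmetric matrices. Write $u^2=u\otimes u$ and $uz=u\otimes z+z\otimes u$. The dual of $V_\zed$ is $W_\zed=\Sym\zed^3\otimes\zed^2$, with its natural action. The invariant pairing is determined by $[x,u^2\otimes t]=x_t(u)$. For $y=(y_1,y_2)\in W$ put $y(t)=t_1y_1+t_2y_2$, let $D(y)$ be the discriminant of $\det y(t)$, and define $m(y)$ as above.

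Over a field, call $y$ \emph{regular} if $\det y(t)$ is not identically zero and $y(t)$ has rank at least $2$ for all $t\ne0$ over the algebraic closure. The other pairs form a closed subscheme $\sY\subset W$ over $\zed$ of codimension $2$, on which $D$ vanishes. A pencil of singular conics has a common singular point or a common line. Hence a rational pair which is not regular is of exactly one of the following kinds.
\begin{itemize}
\item \emph{Degenerate}: $y_1,y_2$ are linearly dependent or have a common null vector.
\item \emph{Type} I: $y=(uz_1,uz_2)$, where $u,z_1,z_2$ is a basis of $\bQ^3$.
\item \emph{Type} II: $\det y(t)$ is not identically zero, and the pencil contains some $u^2\ne0$.
\end{itemize}
In types I and II the line through $u$ is unique and rational.

\subsection{Maximality}
Let $\Phi_p$ be the indicator function of those $x\in V_{\zed_p}$ whose quartic ring is not maximal. By \cite[\S4]{B04} it is defined modulo $p^2$, and its mean is
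\begin{equation}\label{density}
\begin{split}
\bE\Phi_p&=1-(1-p^{-2})^2(1-p^{-3})(1+p^{-2}-p^{-3}-p^{-4})\\
&=p^{-2}+2p^{-3}+O(p^{-4}).
\end{split}
\end{equation}
Define a lattice of index $q^5$ in $V_\zed$ by
\[
L_q=\{x:\ q^2\mid a_{11},\quad q\mid a_{12},a_{13},b_{11}\}.
\]
Its $\Gamma$-translates $L_{v,t}$ are indexed by $(v,t)\in(\bP^2\times\bP^1)(\zed/q\zed)$. Explicitly, $x\in L_{v,t}$ if $x(v)\equiv0\bmod q$ and $x_t(v+qz)\equiv0\bmod q^2$ for all $z\in\zed^3$. Let $w_q(x)=\prod_{p\mid q}w_p(x)$ be the number of translates containing $x$. If $x\in L_p$, then
\begin{equation}\label{switch}
x'(u)=\big(A(u_1/p,u_2,u_3),\ pB(u_1/p,u_2,u_3)\big)
\end{equation}
is integral and $D(x')=D(x)/p^2$. Thus $w_p>0$ implies $\Phi_p=1$. Put
\[
E_p=w_p-\Phi_p,\qquad \hat E_p(y)=p^{-24}\sum_{x\bmod p^2}E_p(x)e\left(\frac{[x,y]}{p^2}\right),
\]
and define $E_r,\hat E_r$ as products over $p\mid r$. Both $E_p$ and $\hat E_p$ are invariant under $\GL_3(\zed_p)\times\GL_2(\zed_p)$. The prime $2$ affects only implied constants in what follows, so we take $p$ odd in local computations.

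\begin{lemma}\label{fourier}
We have $\hat E_p(y)\ll p^{-4}$, and $\hat E_p(y)=0$ unless $p\mid m(y)$. Suppose $y\equiv C\otimes s\not\equiv0\bmod p$. If $C\bmod p$ has rank $1$, $2$ or $3$, then $\hat E_p(y)$ is $O(p^{-6})$, $O(p^{-8})$ or $O(p^{-9})$, respectively. If the rank is $1$ and $p^2\nmid m(y)$, then $\hat E_p(y)\ll p^{-13/2}$.
\end{lemma}
\begin{proof}
The intersection of two distinct lattices $L_{v,t},L_{v',t'}$ has index $p^8$ if $v=v'$, index $p^9$ if $t=t'$, and index $p^{10}$ otherwise. There are $O(p^4)$, $O(p^5)$ and $O(p^6)$ such pairs. Hence $\bE w_p(w_p-1)\ll p^{-4}$. Also $\bE w_p=(p^2+p+1)(p+1)p^{-5}$, so \eqref{density} gives
\begin{equation}\label{L2}
\bE E_p^2=\bE w_p(w_p-1)+\bE\Phi_p-\bE w_p\ll p^{-4}.
\end{equation}
Since $E_p$ is integer valued, the first bound follows.

The transform of $w_p$ is supported on the translates of $p^2L_p^*$, and $y_2\equiv0\bmod p$ on this lattice. To treat $\Phi_p$, we show that for each $x$ there is $t\in\bP^1(\bF_p)$ such that $\Phi_p(x+pz)$ depends only on $z_t\bmod p$. Summing over $z$ then shows that the transform vanishes unless $y_1,y_2$ are dependent modulo $p$.

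If $A,B$ are dependent modulo $p$, every lift is non-maximal. The same holds if they have a common factor $u_1$ modulo $p$, since $x(pu_1,u_2,u_3)/p$ is then integral of discriminant $D(x)/p^4$. Otherwise the quartic ring is the ring of the finite flat scheme $A=B=0$ in $\bP^2_{\zed_p}$ \cite[\S4]{W11}, and it is maximal exactly when this scheme is regular. Consider a geometric point $v$ of the special fibre. The scheme is regular at $v$ if the gradients of $A,B$ modulo $p$ are independent there, and is not regular if both vanish. If exactly one member $x_t$ of the reduced pencil is singular at $v$, the condition for regularity is $x_t(v)\not\equiv0\bmod p^2$. Two different members cannot be singular at two different base points, since both would contain the line joining them. So, unless there is a common singular point, at most one $t$ occurs. It is then rational, and the claim follows.

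By \eqref{L2} and Parseval, $\hat E_p(y)\ll p^{-2}n_y^{-1/2}$, where $n_y$ is the size of the orbit of $y$ modulo $p^2$. For the three ranks the orbit modulo $p$ has $\gg p^d$ elements, with $d=4,6,7$, and its tangent space $\mathcal T$ has dimension $d$. The congruence subgroup moves $y$ through $y+p\mathcal T$, so $n_y\gg p^{2d}$. In the last case we may take $y=(C,pC')$ with $C,C'$ independent modulo $p$. The second components of $\mathcal T$ are multiples of $C$. Hence the points $(C,cpC')$, $c\in\bF_p^\times$, of the orbit are distinct modulo $p\mathcal T$, and $n_y\gg p^9$.
\end{proof}

\section{Automorphic forms}
Identify $H/\Gamma$ with $\sX_3\times\sX_2$, and put $\phi(h)=\phi_3(h_3\zed^3)\phi_2(h_2\zed^2)$. Let $\hgt(h)$ be the larger of $\lambda_1(h_3\zed^3)^{-1}$ and $\lambda_1(h_2\zed^2)^{-1}$. We represent cosets by elements of a Siegel set, so that $\|h^{\pm1}\|\ll\hgt(h)^{O(1)}$. The function $\phi$ has mean zero. It and its derivatives are $O(\hgt(h)^{-A})$ for every $A$.

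A compactly supported kernel which is bi-invariant under $\mathrm{SO}_3\times\mathrm{SO}_2$ acts on $\phi$ by a scalar. Rescaling an approximate identity, we fix such a smooth kernel $k$ with
\begin{equation}\label{kernel}
\int_Hk(g)\phi(gh)\,dg=\phi(h).
\end{equation}

\begin{lemma}\label{cusp}
Let $\Xi$ be a countable $\Gamma$-set, and let $F_\xi$, $\xi\in\Xi$, be functions on $H$ with $F_{\gamma\xi}(h)=F_\xi(h\gamma)$ and $\sum_\xi|F_\xi(h)|\ll\hgt(h)^{O(1)}$. Suppose that to each $\xi$ is attached, equivariantly, the unipotent radical $N_\xi$ of a proper rational parabolic subgroup of $H$. If $N_\xi\cap\Gamma$ fixes $\xi$ and $F_\xi$ is right $N_\xi$-invariant, then $\int_{H/\Gamma}\phi\sum_\xi F_\xi=0$.
\end{lemma}
\begin{proof}
The orbit of $\xi$ contributes $\int_{H/\Gamma_\xi}\phi F_\xi$. Since $\Gamma_\xi$ normalizes $N_\xi$, we may integrate first over $N_\xi/(N_\xi\cap\Gamma)$. This gives zero by cuspidality.
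\end{proof}

\section{Orbital integral representation}
Let $x_j$ be the resolvent map of $\bR^{4-2j}\times\bC^j$, written in orthonormal bases of the two spaces orthogonal to $1$. Let $V^{(j)}$ be its $\GL_3(\bR)\times\GL_2(\bR)$-orbit. Up to scalars the stabilizer consists of the algebra automorphisms, which act by isometries. An automorphism transposing two embeddings reverses orientation on the resolvent, so $\bR^+\times H$ is transitive on $V^{(j)}$. For $x\in V^{(j)}$ put $\phi(x)=\phi(h)$, where $hx\in\bR^+x_j$. A planar lattice is similar to its dual. Hence for integral $x$ we have $\phi(x)=\phi_3(\Lambda_4(\cO))\phi_2(\Lambda_3(C))$.

Define
\[
I(q,r)=\sum_{x\in\Gamma\backslash V_\zed^{(j)}}\frac{w_q(x)E_r(x)}{|\Gamma_x|}\phi(x)\psi\left(\frac{|D(x)|}{X}\right).
\]
This vanishes unless $qr\ll X^{1/2}$. Since $1-\Phi_p=1-w_p+E_p$,
\begin{equation}\label{sieve}
\sum_{\substack{x\in\Gamma\backslash V_\zed^{(j)}\\ \text{maximal}}}\frac{\phi(x)}{|\Gamma_x|}\psi\left(\frac{|D(x)|}{X}\right)=\sum_{q,r}\mu(q)I(q,r).
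\end{equation}
Define $f\in C_c^\infty(V^{(j)})$ by $f(\lambda gx_j)=\psi(|D(\lambda x_j)|)k(g)$. Unfolding and \eqref{kernel}, followed by Poisson summation, give
\begin{align}
I(q,r)&=\int_{H/\Gamma}\phi(h)\sum_{x\in V_\zed}w_q(x)E_r(x)f(hx/T)\,dh\notag\\
&=\frac{X}{q^5}\int_{H/\Gamma}\phi(h)\sum_{v,t}\sum_{y\in L_{v,t}^*}\hat E_r(y)\hat f(Thy/r^2)\,dh.\label{dual1}
\end{align}
The part of \eqref{dual1} in which $\hgt(h)$ or the argument of $\hat f$ exceeds $X^\epsilon$ is negligible, even with absolute values inside.

There is a second useful form of \eqref{dual1}. For $(\ell,t)\in(\bP^2\times\bP^1)(\zed/q\zed)$ put
\[
M_{\ell,t}=\{y\in W_\zed:\ y(t)\ell\equiv0\bmod q\},\qquad \nu_q(y)=\#\{(\ell,t):y\in M_{\ell,t}\}.
\]
These lattices have index $q^3$ and are the $\Gamma$-translates of $M_q=\{y:y_2e_1\equiv0\bmod q\}$. Let $b_q=(\operatorname{diag}(q^{-2/3},q^{1/3},q^{1/3}),1)\in H$. Comparing entries shows that $L_q^*=q^{-2/3}b_qM_q$, and that the stabilizer $\Gamma_q$ of $M_q$ in $\Gamma$ is $b_q^{-1}\operatorname{Stab}_\Gamma(L_q)b_q$. With $N_{q,r}=q^{2/3}r^2/T$ we obtain
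\begin{align}
I(q,r)&=\frac{X}{q^5}\int_{H/\Gamma_q}\phi(hb_q^{-1})\sum_{y\in M_q}\hat E_r(y)\hat f(hy/N_{q,r})\,dh\label{dual2}\\
&=\frac{X}{q^5}\int_{H/\Gamma}\sum_{\ell,t}\phi_\ell(h)\sum_{y\in M_{\ell,t}}\hat E_r(y)\hat f(hy/N_{q,r})\,dh,\label{dual3}
\end{align}
where $\phi_\ell(h)=\phi_3(h_3\{z\in\zed^3:q\mid\langle\ell,z\rangle\})\,\phi_2(h_2\zed^2)$. These rearrangements preserve the kind of $y$.

The degenerate pairs contribute nothing to \eqref{dual1}. For $y=0$ this is because $\phi$ has mean zero. A non-zero $C\otimes s$ is fixed by the unipotent subgroup of $\SL_2$ fixing $s$. An independent pair with a common null vector lies in $(\Sym\Pi)^2$ for a unique rational plane $\Pi$, and is fixed by the subgroup of $\SL_3$ acting trivially on $\Pi$. In both cases Lemma \ref{cusp} applies. Thus, in the evident notation,
\[
I(q,r)=I^{\reg}(q,r)+I^{\mathrm I}(q,r)+I^{\mathrm{II}}(q,r).
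\]

\section{Estimates for the dual sum}
In this section sums over $q,r$ are restricted to $q\sim Q$, $r\sim R$.

\begin{proposition}\label{dualbound}
We have
\begin{align*}
\sum_{q,r}|I^{\reg}(q,r)|&\lesssim Q^4R^{23/2}+T^6QR^3,\\
\sum_{q,r}|I^{\mathrm{II}}(q,r)|&\lesssim T^{9/2}Q^2R^6+T^7QR^2,\qquad
\sum_{q,r}|I^{\mathrm I}(q,r)|\lesssim T^7QR^3.
\end{align*}
\end{proposition}

For the first two estimates we use \eqref{dual3}. Outside the negligible range, $\|h_2\|\lesssim1$, and $\Lambda=h_3\zed^3$ has a sublattice whose minima are all $\lesssim Q^{1/3}$. Put $a_0=X^\epsilon Q^{1/3}$ and, for a kind $\bullet$,
\[
\Sigma^\bullet(N)=\int_{\substack{\Lambda\in\sX_3\\ \lambda_3(\Lambda)\le a_0}}\ \sum_{\substack{y\in(\Sym\Lambda)^2\text{ of kind }\bullet\\ |y|\le N}}\ \sum_{q,r}\nu_q(y)|\hat E_r(y)|\,d\Lambda,
\]
the weights being computed in any basis of $\Lambda$. Up to a negligible error,
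\begin{equation}\label{toSigma}
\sum_{q,r}|I^\bullet(q,r)|\ll XQ^{-5}\,\Sigma^\bullet\big(X^\epsilon Q^{2/3}R^2/T\big).
\end{equation}
All non-zero lengths and indices below lie between $X^{-O(1)}$ and $X^{O(1)}$, so dyadic subdivision costs a factor $\lesssim1$.

For an independent pair $y$, the lattice $P'=\zed y_1+\zed y_2$ has index $m=m(y)$ in a primitive rank $2$ sublattice $P$ of $\Sym\Lambda$, its \emph{pencil}. The weights depend only on $P'$. A planar lattice $P'$ has $O(N^2/|P'|)$ bases of length at most $N$, and has none if $|P'|>N^2$.

A pencil modulo $p$ has at most two members of rank $1$. Therefore
\begin{equation}\label{nu}
\nu_p(y)\ll\begin{cases}1&\text{if $y$ is regular modulo $p$},\\ p&\text{if }p\nmid m,\\ p^2&\text{if }y\not\equiv0\bmod p,\\ p^3&\text{always}.\end{cases}
\end{equation}
A sublattice of index $p^i>1$ which is not contained in $pP$ reduces to one member of the pencil modulo $p$, and each member arises from $p^{i-1}$ such sublattices. Lemma \ref{fourier} gives
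\begin{equation}\label{sub}
\sum_{[P:P']=p}|\hat E_p(P')|\ll p^{-13/2},\qquad \sum_{[P:P']=p^i,\ P'\not\subset pP}|\hat E_p(P')|\ll p^{i-7}\quad(i\ge2).
\end{equation}
For $P'\subset pP$ we use $\hat E_p\ll p^{-4}$.

\subsection{Regular pairs}
The next lemma is a cusp estimate in the manner of \cite{B05}. It includes reducible pairs and pairs of discriminant zero.

\begin{lemma}\label{pencils}
For $1\le a\le X^{O(1)}$ and $0<B\le X^{O(1)}$,
\[
\int_{\lambda_3(\Lambda)\sim a}\#\{P\subset\Sym\Lambda\text{ regular}:|P|\le B\}\,d\Lambda\lesssim B^6a^{-3}+B^{11/2}a^{1/2}+B^3a^3.
\]
\end{lemma}
\begin{proof}
Restrict to $\lambda_2(\Lambda)\asymp b$, where $a^{-1/2}\ll b\ll a$. This set has measure $O(a^{-4}b^{-2})$. A reduced basis of $\Lambda$ gives an almost orthogonal basis of $\Sym\Lambda$. Its vectors indexed by $33,23,22,13,12$ have lengths $\asymp a^2,ab,b^2,b^{-1},a^{-1}$.

Let $P$ have minima $\asymp N_1\le N_2$, so that $N_1N_2\ll B$. Since $P$ has no member of rank $1$, no common null vector and no common factor, we have
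\[
N_1\gg a^{-1},\qquad N_2\gg b^{-1},\qquad N_2\gg b^2,
\]
respectively. Let $n_i$ be the number of vectors of length $O(N_i)$ in $\Sym\Lambda$. Each $P$ has $\gg N_2/N_1$ bases of lengths $O(N_1),O(N_2)$, so there are $O(n_1n_2N_1/N_2)$ pencils. The table gives the order of $n_1n_2(N_1/N_2)a^{-4}b^{-2}$. Rows list the basis vectors longer than $N_1$, and columns those longer than $N_2$.
\[
\renewcommand{\arraystretch}{1.25}\small
\begin{array}{l|ll|ll|ll}
&\emptyset&&33&&33,23&\\ \hline
\emptyset&N_1^7N_2^5a^{-4}b^{-2}&&&&&\\
33&N_1^6N_2^5a^{-2}b^{-2}&[\frac12]&N_1^6N_2^4b^{-2}&[1]&&\\
33,23&N_1^5N_2^5a^{-1}b^{-1}&[1]&N_1^5N_2^4ab^{-1}&[\frac32]&N_1^5N_2^3a^2&[2]\\
33,23,22&N_1^4N_2^5a^{-1}b&[1]&N_1^4N_2^4ab&[2]&N_1^4N_2^3a^2b^2&[2]\\
33,23,13&N_1^4N_2^5a^{-1}b^{-2}&[1]&N_1^4N_2^4ab^{-2}&[2]&N_1^4N_2^3a^2b^{-1}&[\frac52]\\
33,23,22,13&N_1^3N_2^5a^{-1}&[1]&N_1^3N_2^4a&[2]&N_1^3N_2^3a^2b&[3]
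\end{array}
\]
By the inequalities above, the first entry is $O(B^6a^{-3})$ and an entry marked $[i]$ is $O(B^{6-i}a^i)$.
\end{proof}

\begin{lemma}\label{regular}
For $Z\ge1$ and $N\le X^{O(1)}$, the part of $\Sigma^{\reg}(N)$ with $\lambda_3(\Lambda)\ge Z$ is
\[
\lesssim Z^{-1}QN^{12}R^{-25/2}+Z^5Q^2N^6R^{-9}.
\]
\end{lemma}
\begin{proof}
Fix a regular pencil $P$, and let $n$ be the product of the primes modulo which it is not regular. Then $n$ divides a non-zero value of one of the equations of $\sY$, so $n\le X^{O(1)}$. By \eqref{nu}, $\nu_p\ll(p,nm)(p^2,m)$. Hence \eqref{gcd} gives
\begin{equation}\label{nuavg}
\sum_q\nu_q(P')\lesssim Qm',
\end{equation}
where $m'$ is the part of $m$ prime to $r$.

Let $\sigma\in\{3,6\}$, and sum over $P'\subset P$ with weight $m^{-\sigma}$. There are $\lesssim m'$ sublattices of index $m'$, so the primes not dividing $r$ contribute $\lesssim\sum_{m'\le X^{O(1)}}(m')^{2-\sigma}\lesssim1$. If $p\nmid n$, at most three members modulo $p$ have rank $2$ and the rest have rank $3$, so the first sum in \eqref{sub} is $O(p^{-8})$. Thus a prime $p\mid r$ contributes
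\[
\ll p^{-8-\sigma}+p^{-13/2-\sigma}\one_{p\mid n}+p^{-4-2\sigma}.
\]
This is $O(p^{-27/2}(p,n))$ for $\sigma=6$ and $O(p^{-10}(p,n))$ for $\sigma=3$. Summing over $r$ by \eqref{gcd}, we find, uniformly in $P$,
\begin{equation}\label{weights}
\sum_{[P:P']\sim M}\sum_{q,r}\nu_q(P')|\hat E_r(P')|\lesssim Q\min(M^6R^{-25/2},M^3R^{-9}).
\end{equation}
Put $B=N^2/M$. Each such $P'$ has $O(B/|P|)$ admissible bases, and none unless $|P|\le B$. Since $B^{11/2}a^{1/2}\le B^6/Z+Z^5B^3a^3$, Lemma \ref{pencils} gives
\[
\int_{Z\le\lambda_3(\Lambda)\le a_0}\sum_{|P|\le B}\frac{B}{|P|}\,d\Lambda\lesssim B^6/Z+Z^5B^3Q.
\]
Multiplying by \eqref{weights} proves the lemma.
\end{proof}

Taking $Z=1$ and using \eqref{toSigma} proves the first estimate of Proposition \ref{dualbound}.

\subsection{Pairs of type II}
Write $P=\zed u^2+\zed C$ with $u$ primitive in $\Lambda$. Let $\|C\|$ be the distance from $C$ to $\bR u^2$, so that $|P|\asymp|u|^2\|C\|$. We claim that
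\begin{equation}\label{IIcount}
\int_{\lambda_3(\Lambda)\le a_0}\#\{P:|u|\sim\alpha,\ \|C\|\sim\beta\}\,d\Lambda\lesssim(\alpha\beta)^5+(\alpha\beta)^3.
\end{equation}
Unfold the sum over $u$. The lattice $\Lambda$ has a basis $u,\ z_2+\theta_2u,\ z_3+\theta_3u$, where $z_2,z_3$ span a lattice $\bar\Lambda\subset u^\perp$ of covolume $|u|^{-1}$. The measure is a constant times $du\,d\bar\Lambda\,d\theta$ with $\theta\in(\bR/\zed)^2$. In this basis let $C$ have lower right block $\bar C$ and off-diagonal column $c\in\zed^2$. Modulo $\bR u^2$, it is the orthogonal sum of $\bar C\in\Sym\bar\Lambda$ and $uz$, where $z$ has coordinates $c+\bar C\theta$. Since $P$ has no common factor, $\bar C\ne0$.

For fixed $\bar C$, the mean over $\theta$ of the number of $c$ with $|z|\ll\beta/\alpha$ is $O(\beta^2/\alpha)$. Indeed, if $\det\bar C\ne0$, then $\bar C\theta$ is uniformly distributed modulo $\zed^2$. Otherwise we may take $\bar C\in\zed z_2^2$. Then the $z_3$ coordinate of $c$ is non-zero, as $P$ has no common null vector. It takes $O(\beta|z_2|)$ values, each contributing $O(\beta/(\alpha|z_2|))$ on average.

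Next rescale $\bar\Lambda$ to be unimodular, and put $M=\alpha\beta$. The set where $\lambda_1(\bar\Lambda)\asymp\mu\ll1$ has measure $O(\mu^2)$. On it there are $O(M\mu^{-2}(1+M)^2)$ choices of $\bar C\ne0$. Thus the mean number of $\bar C$ is $\lesssim M+M^3$. The integral over $u$ is $O(\alpha^3)$, and \eqref{IIcount} follows.

For $P'\subset P$ write $P'\cap\zed u^2=m_1\zed u^2$ and $m=m_1m_2$. There are $m_1$ sublattices with given $m_1,m_2$. Put $M_i=N/m_i$. Then $P'$ has $O(M_1M_2/(\alpha^2\beta))$ bases of length at most $N$, and none unless $\beta\ll M_2\min(1,M_1/\alpha^2)$. Since $\alpha\gg a_0^{-2}$, we may replace $(\alpha\beta)^3$ in \eqref{IIcount} by $a_0^2\alpha^4\beta^3$. The product of this bound with the number of bases is largest at $\alpha^2\asymp M_1$, $\beta\asymp M_2$, where it is
\begin{equation}\label{IIbases}
\lesssim N^{15/2}m_1^{-5/2}m_2^{-5}+a_0^2N^5m_1^{-2}m_2^{-3}.
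\end{equation}

As in Lemma \ref{regular}, it remains to sum the weights against $m_1^{-\sigma_1}m_2^{-\sigma_2}$, uniformly in $P$, for $(\sigma_1,\sigma_2)=(\frac52,5)$ and $(2,3)$. By \eqref{nu}, $\nu_p\ll p(p,m)(p,m_2)$. So $\sum_q\nu_q\lesssim Q^2m_2'$, where $m_2'$ is the part of $m_2$ prime to $r$. The primes not dividing $r$ again contribute $\lesssim1$.

Let $n\ne0$ be the content of the determinant form on $P$. If $p\nmid n$, then $\det(C+iu^2)$ is a non-zero polynomial of degree at most $1$ in $i$ modulo $p$. At most one of these members is then singular, and it has rank $2$. By Lemma \ref{fourier} and \eqref{sub}, a prime $p\mid r$ contributes
\[
\ll p^{-8-\sigma_1}+p^{-13/2-\sigma_1}\one_{p\mid n}+p^{-13/2-\sigma_2}+p^{-5-2\sigma_1}+p^{-4-\sigma_1-\sigma_2}.
\]
In the two cases this is $O(p^{-10}(p,n))$ and $O(p^{-9}(p,n))$. Hence
\[
\Sigma^{\mathrm{II}}(N)\lesssim Q^2\big(N^{15/2}R^{-9}+Q^{2/3}N^5R^{-8}\big),
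\]
and \eqref{toSigma} gives the second estimate of Proposition \ref{dualbound}.

\subsection{Pairs of type I}
Here we use \eqref{dual1}. Each $y$ of type I lies in $U_u=(u\bQ^3)^2$ for a primitive $u\in\zed^3$, unique up to sign. Let $d$ be the product of the primes $p\mid q$ for which $u=v$ in $\bP^2(\bF_p)$. We first show that the terms with
\begin{equation}\label{short}
|h_3u|^2\le d/(TX^\epsilon)
\end{equation}
have negligible total.

The elements of $U_u$ not of type I are degenerate. If such an element is non-zero, the unipotent group attached to it in Section 4 fixes $u$. To $y=0$ attach the unipotent radical $N_u$ of the stabilizer of the line through $u$. These groups preserve \eqref{short}. By Lemma \ref{cusp}, applied to the triples $(\pm u,d,y)$, we may extend the sum to all $y\in L_{v,t}^*\cap U_u$.

The annihilator $U_u^\perp\subset V_\bR$ consists of the pairs invariant under translation by $u$. Poisson summation turns the extended sum into a linear combination of
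\[
\int_{U_u^\perp}f(h(x+z)/T)\,dz,\qquad x\in L_{v,t}/(L_{v,t}\cap U_u^\perp),
\]
with coefficients independent of $h$. The value $x(u)$ is constant on $x+U_u^\perp$ and lies in $d\zed^2$. If $x(u)=0$, then $N_u$ acts on this coset by translations, and Lemma \ref{cusp} shows that such terms contribute zero. If $x(u)\ne0$ and the integral is non-zero, then $d\le|x(u)|\ll\|h_2\|T|h_3u|^2$. With \eqref{short} this gives $\|h_2\|\gg X^\epsilon$, a negligible range.

We estimate the remaining terms in absolute value. We may assume $d\lesssim T|u|^2$ and $|y|\le\rho:=X^\epsilon R^2/T$. The pair $y$ spans $u\xi^\perp$ for a primitive $\xi\in\zed^3$ with $n=\langle\xi,u\rangle\ne0$. Let $P$ be the intersection of this plane with $\Sym\zed^3$, so $|P|\asymp|u|^2|\xi|$. A lattice $P'=\zed y_1+\zed y_2$ arises from $O((\rho^2/|P'|)^3)$ pairs $y$. So for fixed $u,\xi,q,r,d$ we need the sum of
\[
\#\{(v,t):y\in L^*_{v,t}\}\ |\hat E_r(P')|\,(|P|/|P'|)^3
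\]
over $P'$, with $v$ compatible with $d$. This is a product of local sums. The primes not dividing $qr$ contribute $O(1)$ in total.

For $p\mid q$, work over $\zed_p$ and put $\Lambda_v=\zed_p^3+\zed_pv/p$. In a basis adapted to $t$, membership of $L_{v,t}^*$ means
\[
y_1\in\Sym\Lambda_v,\qquad y_2\in\Sym\zed_p^3+\zed_pv^2/p.
\]
Suppose $p\nmid d$. Then $y_2\in P$, since $v^2$ is not divisible by $u$ modulo $p$. Also $y_1\in u\Lambda_v$, since $u$ is primitive in $\Lambda_v$. If $P'\subset P$, there are $O(p^3)$ pairs $(v,t)$. Otherwise $P+P'$ is one of the $p+1$ lattices containing $P$ with index $p$, and $py\bmod p$ determines $(v,t)$. The local sum is $O(p^4)$.

Suppose $p\mid d$. The lattice $P^+=\bQ P\cap(\Sym\zed_p^3+\zed_pu^2/p)$ contains $P$ with index at most $(p,n)$, and it contains $y_2$ and $py_1$. The number of admissible $t$ is at most the number of lattices which contain $P'$ and contain $P^+$ with index $p$. The local sum is therefore $O(p^4(p,n)^3)$.

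For $p\mid r$, all members of $P$ modulo $p$ have rank $2$ unless $p\mid n$. Lemma \ref{fourier} and \eqref{sub} show that the local sum is $O(p^{-10}(p,n))$.

By \eqref{gcd}, the product of the local sums, summed over $q,r$ and $d\sim\Delta$, is $\lesssim Q^5\Delta^2R^{-9}$. The contribution of this range is thus
\[
\lesssim X\Delta^2R^{-9}\rho^6\sum_{|u|^2\gtrsim\Delta/T}|u|^{-6}\sum_{|\xi|\le X^{O(1)}}|\xi|^{-3}
\lesssim T^6R^3\Delta^2\min\big(1,(T/\Delta)^{3/2}\big)\le T^7\Delta R^3.
\]
Since $\Delta\ll Q$, this completes the proof of Proposition \ref{dualbound}.

\section{Closed orbits in the space of lattices}
We now improve the bound for $I^{\reg}$ when $Q$ is close to $X^{1/5}$.

\subsection{Equidistribution}
Let $G=\SL(W_\bR)\times H$ act on $\sX=\sX_{12}\times H/\Gamma$, and embed $H$ diagonally in $G$. The group $H$ is connected, semisimple and without compact factors. Since $W$ is absolutely irreducible, the Lie algebra of $H$ has trivial centralizer in that of $G$. Finally $\sX$ is a congruence quotient. These are the hypotheses of the following result.

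\begin{theorem}[\cite{EMV09}, Theorem 1.3]\label{emv}
There are $\delta_0,d_0,Y_0>0$ with the following property. For every closed orbit $Hz\subset\sX$ and every $Y\ge Y_0$ there is a group $H\subset S\subset G$ such that $Sz$ is closed of volume at most $Y$, and the invariant probability measures satisfy
\[
|\mu_{Hz}(F)-\mu_{Sz}(F)|\le Y^{-\delta_0}\mathcal S(F)\qquad(F\in C_c^\infty(\sX)).
\]
\end{theorem}
Here $\mathcal S$ is an $L^2$ Sobolev norm of degree $d_0$, weighted by a fixed power of the height. There are finitely many intermediate groups $S$, each with a fixed Haar measure.

\begin{lemma}\label{equi}
Let $M\subset W_\bQ$ be a lattice with $M\otimes\zed_p=M_q\otimes\zed_p$ for all $p\mid q$. Put $z=(|M|^{-1/12}M,\ b_q^{-1}\Gamma)$. Then $Hz$ is closed and, for large $q$,
\[
\mu_{Hz}(F)=\int_\sX F+O(q^{-\delta_0}\mathcal S(F)),
\]
uniformly in $M$.
\end{lemma}
\begin{proof}
The stabilizer of $z$ contains a congruence subgroup of $\Gamma$, so $Hz$ is closed of finite volume. We show that a closed orbit $Sz$ with $H\subset S\ne G$ has volume $\gg q$. The lemma then follows from Theorem \ref{emv} with $Y$ a small multiple of $q$. We may suppose $S$ connected.

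Let $\mathfrak s_1$ be the projection of its Lie algebra $\mathfrak s$ to $\fsl_{12}=\fsl_6\oplus(\mathfrak{gl}_6\otimes\fsl_2)$. Decomposing under $\fsl_2$ gives $\mathfrak s_1=(\mathfrak s_1\cap\fsl_6)\oplus(J\otimes\fsl_2)$, where $J$ is an $\fsl_3$-submodule of $\mathfrak{gl}_6$ containing $1$. For the standard elements $\mathsf h,\mathsf e\in\fsl_2$ we have $[A\otimes\mathsf h,B\otimes\mathsf e]=(AB+BA)\otimes\mathsf e$. Hence $J$ is closed under $AB+BA$.

Now $\mathfrak{gl}_6=\bR\oplus\fsl_3\oplus\mathfrak p$, where $\mathfrak p$ is irreducible of dimension $27$ and contains every vector whose weight is twice a root. If $J\supset\fsl_3$, squaring a root vector shows that $J\supset\mathfrak p$. Conversely suppose $J\supset\mathfrak p$, and let $\varepsilon_{ik}$ be the matrix unit taking $e_k^2$ to $e_i^2$. For $i\ne k$ it lies in $\mathfrak p$. So $J$ contains each $\varepsilon_{ii}+\varepsilon_{kk}$, and hence $\varepsilon_{11}$. This is not orthogonal to $\fsl_3$ under the trace form, so $J\supset\fsl_3$. Thus $J=\bR$ or $J=\mathfrak{gl}_6$. In the latter case $\mathfrak s_1=\fsl_{12}$. Then $\mathfrak s\cap\fsl_{12}$ is an ideal of $\fsl_{12}$, non-zero for reasons of dimension, and $S=G$.

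Therefore $J=\bR$, and $\mathfrak s\subset(\fsl_6\oplus\fsl_3)\oplus(\fsl_2\oplus\fsl_2)$. It follows that $\mathfrak s=\mathfrak s'\oplus\mathfrak s''$, where $\mathfrak s'$ is $\fsl_3$, $\fsl_3^2$ or $\fsl_6\oplus\fsl_3$, and $\mathfrak s''$ is the diagonal $\fsl_2$ or $\fsl_2^2$. Let $S''$ be the normal subgroup belonging to $\mathfrak s''$.

The stabilizer of $M$ in $\SL_2(\bR)$ is $\SL_2(\bQ)\cap\prod_pK_p$ for compact open subgroups $K_p$. Each has volume at most that of $\SL_2(\zed_p)$, and for $p\mid q$ it has index $p+1$ in $\SL_2(\zed_p)$. By strong approximation, the stabilizer of $z$ in $S''$ is a lattice of covolume $\gg q$. Hence the stabilizer of $z$ in $S$ projects to a lattice in $S/S''$, and $\vol(Sz)$ is a constant times the product of these two covolumes. By Kazhdan and Margulis \cite{KM68}, covolumes of lattices in a fixed semisimple group without compact factors are bounded below. Thus $\vol(Sz)\gg q$.
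\end{proof}

\subsection{Lattices with a short vector}
We record two counts in the standard lattice $W_\zed$, valid for $N\le X^{O(1)}$. If $y$ is independent and $m(y)=m$, its six coefficient vectors span a sublattice of index $m$ in $\zed^2$. Each such sublattice accounts for $O(N^{12}/m^6)$ pairs with $|y|\le N$. Hence
\begin{equation}\label{msquare}
\sum_{|y|\le N}m(y)^2\ll N^{12}.
\end{equation}
Also
\begin{equation}\label{nonreg}
\#\{y\text{ independent and not regular}:|y|\le N\}\lesssim N^{15/2}.
\end{equation}
For type II, restrict \eqref{IIbases} to a neighbourhood of $\Lambda=\zed^3$, with $a_0=2$, and sum over sublattices. Type I contributes $\ll\sum_{u,\xi}(N^2/(|u|^2|\xi|))^3\lesssim N^6$. Finally there are $O(\mu_1^4\mu_2^2)$ primitive planes $\Pi\subset\zed^3$ with minima $\asymp\mu_1\le\mu_2$. Each has $O(N^6\mu_1^{-6}\mu_2^{-2})$ independent pairs of length at most $N$ in $\Sym\Pi$, so the degenerate pairs also contribute $\lesssim N^6$.

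\begin{lemma}\label{escape}
Let $1\le\Delta\le X$, $1\le Z\le Q^{1/200}$ and $N=\Delta Q^{1/4}$. The number of $(q,\ell,t,y)$ with $q\sim Q$, $y\in M_{\ell,t}$ regular, $|y|\le N$ and $\lambda_1(M_{\ell,t})\le N/Z$ is $\lesssim\Delta^{13}Q^4Z^{-1/6}$.
\end{lemma}
\begin{proof}
Call $(q,t)$ \emph{balanced} if $\zed t+q\zed^2$ has no non-zero vector of length at most $Q^{1/2}/Z$. We first count the tuples which are not balanced.

Let $n(y)$ be the product of the primes $p$ with $y\in\sY(\bF_p)$. Call a regular $y$ \emph{exceptional} if $n(y)>Z^{1/3}$ or if $\det y(t)$ has a rational zero. The second condition defines a thin set, which has $O(N^{23/2}\log N)$ points of length at most $N$ \cite[\S13.1]{S97}. Since $\sY$ has codimension $2$, the quantitative geometric sieve \cite[\S3.2]{B14} shows that $O(N^{12}Z^{-1/3}+N^{11})$ such points lie in $\sY(\bF_p)$ for some $p>Z^{1/3}$. For the other exceptional $y$, the number $n(y)$ has a divisor $d\in(Z^{1/3},Z^{2/3}]$, and each $d$ accounts for $\lesssim N^{12}/d^2$ points. So there are $\lesssim N^{12}Z^{-1/3}$ exceptional $y$. By \eqref{nuavg}, \eqref{msquare} and Cauchy--Schwarz, they occur in $\lesssim QN^{12}Z^{-1/6}$ tuples.

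If $y$ is not exceptional, then $\nu_q(y)\lesssim n(y)^3\le Z$. For an unbalanced tuple, $q$ divides $\det y(\tau)\ne0$ for some $0<|\tau|\le Q^{1/2}/Z$. This leaves $\lesssim Q/Z^2$ values of $q$, and $\lesssim QN^{12}/Z$ tuples in all.

Now consider balanced tuples. A lattice $M=M_{\ell,t}$ has $\lambda_{12}(M)\gg Q^{1/4}$. If $\lambda_1(M)\le N/Z$, it follows that
\[
\#\{y\in M:|y|\le N\}\ll\Delta Z^{11}\,\#\{y\in M:0<|y|\le N/Z\}.
\]
It therefore suffices to show that the number of balanced $(q,\ell,t,y)$ with $y\in M_{\ell,t}$ of any kind and $0<|y|\le N/Z$ is
\begin{equation}\label{first}
\lesssim Q(N/Z)^{12}+Z^2\Delta^{8}Q^{31/8}.
\end{equation}
By \eqref{nuavg} and \eqref{msquare}, regular $y$ give the first term. If $y$ is independent and its coordinates have greatest common divisor $c$, then $\sum_q\nu_q(y)\lesssim Q^2c$ by \eqref{nu}. So by \eqref{nonreg} the other independent $y$ give $\lesssim Q^2N^{15/2}$.

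There remain the pairs $y=cC\otimes s$ with $c\ge1$ and $C,s$ primitive. Put $d=(q,\langle t,s\rangle)$ and $q'=q/d$. Then $q'(s_2,-s_1)\in\zed t+q\zed^2$, so balance gives $d\le2ZQ^{1/2}|s|$. For given $d,q'$ there are $\lesssim d^2q'\kappa$ pairs $(\ell,t)$, where $\kappa$ counts the $\ell\in\bP^2(\zed/q'\zed)$ with $cC\ell\equiv0$.
\begin{itemize}
\item If $C$ has rank $3$, then $q'\mid c\det C$ and $\kappa\lesssim c^2|\det C|^{1/2}$. The sum over $d,q'$ is $\lesssim Z^2Q^2|s|^2c^2|C|^{3/2}$.
\item If $C$ has rank $2$, then $\kappa\lesssim c^2(q',n)$ for a non-zero $2\times2$ minor $n$. The sum is $\lesssim ZQ^{5/2}|s|c^2$.
\item If $C$ has rank $1$, then $\kappa\lesssim c^2q'$. The sum is $\lesssim Q^3c^2$.
\end{itemize}
The number of $C$ is $O((N/(c|s|))^i)$, with $i=6,5,3$ respectively. Summing over $c$ and $s$ gives $\lesssim Z^2Q^2N^{15/2}+ZQ^{5/2}N^5+Q^3N^3$. This proves \eqref{first}.
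\end{proof}

\subsection{The critical range}
\begin{proposition}\label{critical}
There are absolute $\delta_1,\eta_0>0$ such that, if $0<\eta\le\eta_0$, $X^{1/5-\eta}\le Q\le X^{1/5+\eta}$ and $R\le X^\eta$, then
\[
\sum_{q\sim Q,\ r\sim R}|I^{\reg}(q,r)|\ll X^{4/5-\delta_1+O(\eta)},
\]
where the constant in $O(\eta)$ is absolute.
\end{proposition}
\begin{proof}
The value $\hat E_r(y)$ depends only on the subgroup generated by $y$ modulo $r^2$. By M\"obius inversion, $\hat E_r$ is a linear combination of indicator functions of lattices $r^2W_\zed\subset M'\subset W_\zed$, with coefficients of total size $r^{O(1)}$. Also $X/q^5=X^{O(\eta)}$ and $\vol(H/\Gamma_q)\lesssim Q^3$. In view of \eqref{dual2}, it suffices to fix $r,M'$ and bound $\sum_q\vol(H/\Gamma_q)|J_q|$, where $J_q$ is the mean of
\begin{equation}\label{integrand}
\phi(hb_q^{-1})\sum_{y\in M\text{ regular}}\hat f(hy/N_{q,r}),\qquad M=M_q\cap M',
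\end{equation}
over the closed orbit $Hz$ of Lemma \ref{equi}. Both $N_{q,r}$ and $|M|^{1/12}$ are $Q^{1/4}X^{O(\eta)}$.

Let $Z=X^\theta$ with a small absolute $\theta>0$. Choose smooth cutoffs $\chi_1$ on $\sX_{12}$ and $\chi_2$ on $H/\Gamma$, with values in $[0,1]$ and derivatives bounded independently of $Z$. We take $\chi_1=1$ where $\lambda_1\ge2/Z$ and $\chi_1=0$ where $\lambda_1\le1/Z$. We take $\chi_2=1$ where $\hgt\le Z$ and $\chi_2=0$ where $\hgt\ge2Z$. Replacing $\phi$ by $\chi_2\phi$ makes a negligible change. Split \eqref{integrand} using $1=\chi_1+(1-\chi_1)$.

On the support of $1-\chi_1$ we have $\lambda_1(hM_q)\ll X^{O(\eta)}Q^{1/4}/Z$. Take absolute values, enlarge $M$ to $M_q$, and pass to $H/\Gamma$ as in \eqref{dual3}, discarding the negligible range as before. Let $Z_1$ be a small fixed power of $Z$. By Lemma \ref{regular} with $R=1$, the part with $\lambda_3(h_3\zed^3)\ge Z_1$ contributes
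\[
\ll X^{O(\eta)}\big(Q^4/Z_1+Z_1^5Q^{7/2}\big).
\]
On the rest $\|h^{\pm1}\|\ll(Z_1X^\eta)^{O(1)}$, and Lemma \ref{escape} bounds the contribution by
\[
\ll(Z_1X^\eta)^{O(1)}Q^4Z^{-1/6}.
\]
If $\log Z_1/\log Z$ is small enough, both bounds are of the required form.

For the part with $\chi_1$, put $\varrho=|M|^{1/12}/N_{q,r}=X^{O(\eta)}$ and $g(y)=\hat f(\varrho y)$. Let $\Theta_g(\Lambda)=\sum_{0\ne y\in\Lambda}g(y)$. If all non-zero $y\in M$ are included in \eqref{integrand}, the mean is $\mu_{Hz}(F)$ with $F=\chi_1\Theta_g\otimes\chi_2\phi$. We have $\mathcal S(F)\ll(ZX^\eta)^{O(1)}$. The integral of $F$ over $\sX$ is negligible, because it has the factor $\int\chi_2\phi$. Lemma \ref{equi} gives
\[
\mu_{Hz}(F)\ll(ZX^\eta)^{O(1)}Q^{-\delta_0}.
\]
The vectors we have added satisfy $D(y)=0$. On this locus $|g|\ll g_1$, where
\[
g_1(y)=(1+|\varrho y|^2)^{-6d_0-7}\,\omega(ZD(y))
\]
and $\omega\in C_c^\infty(\bR)$ is non-negative with $\omega(0)=1$. Integrating along lines in a direction where $D\ne0$ gives $\int g_1\ll X^{O(\eta)}Z^{-1/12}$. Apply Lemma \ref{equi} to $\chi_1\Theta_{g_1}\otimes\chi_2$, and use Siegel's formula $\int_{\sX_{12}}\Theta_{g_1}=\int g_1$. The added vectors contribute
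\[
\ll X^{O(\eta)}Z^{-1/12}+(ZX^\eta)^{O(1)}Q^{-\delta_0}
\]
to the mean. Since $\sum_q\vol(H/\Gamma_q)\lesssim Q^4$, the proposition follows on taking $\theta$ small in terms of $\delta_0$ and $d_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Two estimates remain. The first removes the algebras which are not $S_4$ fields.

\begin{proposition}\label{other}
The maximal orders in algebras other than $S_4$ fields contribute $O(X^{0.779})$ to the left side of \eqref{sieve}.
\end{proposition}
\begin{proof}
If the algebra is not a field, its maximal order contains a non-trivial idempotent. Its shape, scaled to be unimodular, then has a vector of length $O(X^{-1/6})$, and the contribution is negligible.

If $K$ has a quadratic subfield $F$, the shape has a vector of length $O(|\Disc F|^{1/2}X^{-1/6})$. So we may assume $|\Disc F|\ge X^{1/3-\epsilon}$. By class field theory and genus theory, $F$ has $\lesssim X/|\Disc F|^2$ quadratic extensions of absolute discriminant $O(X)$. These fields contribute $\lesssim X^{2/3}$.

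Finally, there are $O(X^{0.779})$ quartic $A_4$ fields of discriminant $O(X)$, by \cite[Theorem 1.4]{BSTTTZ}.
\end{proof}

The second is a tail estimate of the kind used in \cite{ST25}.

\begin{proposition}\label{tail}
We have $\sum_{q\sim Q,\,r\sim R}|I(q,r)|\lesssim X/(QR^3)$.
\end{proposition}
\begin{proof}
Fix $s>1$ and an \'etale quartic algebra $K$. The sum of $w_q|E_r||D|^{-s}$ over the orders of $K$, each taken with all its resolvents, is an Euler product. For a prime $p$, let $\mathbf P$ be the probability measure on the pairs $x=(\cO,C)$ with $\cO\subset K\otimes\bQ_p$ which is proportional to $|D(x)|_p^s$. Write $\mathbf E$ for expectation, and put $\kappa=(p,\Disc K)$. We claim that
\begin{equation}\label{local}
\mathbf Ew_p\ll p^{-2},\qquad \mathbf E|E_p|\ll\kappa p^{-4}.
\end{equation}
Granting this, the weight $w_q|E_r|$ multiplies the Euler product by a factor which is $\lesssim q^{-2}r^{-4}(r,\Disc K)$. Sum over $q,r$ by \eqref{gcd}, and over $K$ with $|\Disc K|\ll X$ by \eqref{conv}. Taking $s$ close to $1$ gives the proposition.

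To prove \eqref{local} we may assume $p\ge5$. Put $\pi_1=\mathbf E\Phi_p$ and $\pi_2=\mathbf P(p^4\mid D)$. A maximal order has $p^4\nmid D$, so $\pi_2\le\pi_1$. Dividing one or both forms by $p$ shows that
\[
\mathbf P(p\mid m)\le(p+1)p^{-6},\qquad\mathbf P(x\equiv0\bmod p)\le p^{-12}.
\]

Under \eqref{switch}, the triples $(x,v,t)$ giving a fixed $x'$ correspond to a member of the pencil $x'\bmod p$ together with a line on which it vanishes. Their number is at most $6$ if $p^4\nmid D(x')$. It is $O(p)$ if $p\nmid m(x')$, it is $O(p^2)$ if $x'\not\equiv0$, and it is always $O(p^3)$. Let $\alpha$ be the part of $\mathbf Ew_p$ coming from orders of index at least $p^2$, that is, from non-maximal $x'$. Then
\begin{equation}\label{rec1}
\mathbf Ew_p\ll p^{-2}(1+p\pi_2),\qquad\alpha\ll p^{-2}(\pi_1+p\pi_2+p^{-3}).
\end{equation}

Let $\beta=\mathbf P(\Phi_p=1,\ w_p=0)$. By \cite[\S4.2]{B04}, a non-maximal $\cO$ with $p\nmid m$ has an overring $\cO'$ with $\cO'/\cO\cong\bF_p$ or $\bF_p^2$. In the first case the criterion given there says that, in some basis, the columns $c_{ik}=(a_{ik},b_{ik})$ satisfy
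\[
p\mid c_{11}\wedge c_{ik}\ \text{ for all }i,k,\qquad p\mid c_{12}\wedge c_{13},\qquad p^2\mid c_{11}\wedge c_{12},\ c_{11}\wedge c_{13}.
\]
As $p\nmid m$, this forces $p\mid c_{11}$. Then $c_{11}/p,c_{12},c_{13}$ lie on a line modulo $p$, so $w_p>0$.

In the second case $\cO=\zed_p+\zed_p\vartheta+p\cO'$, where $\vartheta\in\bP(\cO'/(\zed_p+p\cO'))$ satisfies the cubic equations $1\wedge\vartheta\wedge\vartheta^2\equiv0\bmod p$. There are $O(1)$ solutions if $\cO'/p\cO'$ is \'etale, and $O(p)$ unless the equations hold identically. In that event polarization gives $1\wedge\vartheta\wedge\vartheta'\wedge\vartheta\vartheta'\equiv0$ for all $\vartheta,\vartheta'$. By the definition of a resolvent, this expression is $\pm x'(\vartheta)\wedge x'(\vartheta')$ for a pair $x'$ belonging to $\cO'$, so $p\mid m(x')$. Since $\cO$ has only one resolvent, we conclude that
\begin{equation}\label{rec2}
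\beta\ll p^{-4}(\kappa+p\pi_1).
\end{equation}

Now $\pi_1\le\mathbf Ew_p+\beta$, so \eqref{rec1} and \eqref{rec2} give $\pi_1\ll p^{-1}$. Substituting back gives $\mathbf Ew_p\ll p^{-2}$ and $\beta\ll\kappa p^{-4}$, then $\pi_1\ll p^{-2}$ and $\alpha\ll p^{-3}$. If $\kappa=1$, then $\pi_2\le\alpha+\beta\ll p^{-3}$, whence $\alpha\ll p^{-4}$. Lastly an order of index $p$ has $w_p\le1$, because distinct $(v,t)$ give distinct pairs $(\cO',C')$ and only one pair is maximal. Hence $\mathbf E|E_p|\le\alpha+\beta\ll\kappa p^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An $S_4$ quartic field has no non-trivial automorphism, so it gives two $\Gamma$-orbits, each with trivial stabilizer. By \eqref{sieve} and Proposition \ref{other}, the sum \eqref{weyl} equals
\[
\frac12\sum_{q,r}\mu(q)I(q,r)+O(X^{0.779}).
\]
Divide the sum into $O(\log^2X)$ ranges $q\sim Q$, $r\sim R$. Put $Y=QR^3$, and let $\eta>0$ be a small absolute constant.

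If $Y\ge X^{1/5+\eta}$, the range contributes $\lesssim X^{4/5-\eta}$ by Proposition \ref{tail}. Otherwise apply Proposition \ref{dualbound}. All of its terms except $Q^4R^{23/2}$ are
\[
\ll T^7Y+T^{9/2}Y^2\ll X^{47/60+2\eta}.
\]
The remaining term is $Y^4R^{-1/2}$. It is at most $X^{4/5-\eta}$ if $Y\le X^{1/5-\eta}$ or $R\ge X^{10\eta}$. In the ranges which are left, $R<X^{10\eta}$ and $X^{1/5-31\eta}<Q<X^{1/5+\eta}$. There Proposition \ref{critical} bounds the regular part by $X^{4/5-\delta_1+O(\eta)}$. For $\eta$ small enough every range contributes $\lesssim X^{4/5-\eta}$, and the theorem follows with $\delta=\eta/2$.
\end{proof}

\end{document}
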